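\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathbf i}
\newcommand{\bs}{\boldsymbol}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Uq}{\mathrm U_{q\tilde q}\mathfrak{sl}(2;\mathbb R)}
\newcommand{\sixj}{\bigg|\begin{matrix} a_1 & a_2 & a_3 \\ a_4 & a_5 & a_6 \end{matrix}\bigg|_b}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf A short proof of the volume asymptotics of the $\Uq$ Turaev-Viro invariants for cusped $3$-manifolds}
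\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Ming, Sun, Wu and Yang showed that their $\Uq$ Turaev-Viro invariant of a geometrically triangulated cusped $3$-manifold decays exponentially at the rate of the hyperbolic volume. We give a short, self-contained proof. Using the Brocard angle of a Euclidean triangle, we extract the volume of an arbitrary angle structure from the state integral as an exact factor. The remaining integrand has an integrable bound independent of the quantum parameter, and tends to a Gaussian. The absolute convergence of the invariant follows from this bound, and the asymptotics follow by dominated convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

Volume conjectures predict that the hyperbolic volume of a $3$-manifold can be read from the growth or decay of its quantum invariants. The first one is due to Kashaev \cite{K} and Murakami-Murakami \cite{MM}, and a version for the Turaev-Viro invariants is due to Chen and Yang \cite{CY}. In \cite{LMSWY1}, Liu, Ming, Sun, Wu and Yang built a non-compact Turaev-Viro theory for manifolds with totally geodesic boundary from the modular double $\Uq.$ In \cite{LMSWY2} they carried it over to cusped manifolds, and proved that for a geometric triangulation the decay rate of the invariant is the volume.

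Results of the same kind are known for two related state integrals. For the Teichm\"uller TQFT of Andersen and Kashaev \cite{AK}, they were obtained by Ben Aribi, Gu\'eritaud and Piguet-Nakazawa \cite{BGP} and by Ben Aribi and Wong \cite{BW}. For the partition function of Kashaev, Luo and Vartanov \cite{KLV}, they were obtained by Wong \cite{W}. These proofs, like that of \cite{LMSWY2}, apply the saddle point method to a potential function of the whole triangulation.

The aim of this paper is to give a simpler proof of the volume theorem \cite[Theorem 1.6]{LMSWY2}. We parametrize a tetrahedron by its dihedral angles instead of its edge lengths. The saddle point equation then becomes the Law of Cosines, and all the estimates can be made on a single tetrahedron, for all values of the quantum parameter at once. Besides standard analysis and elementary hyperbolic geometry, we use only Milnor's formula for the volume of an ideal tetrahedron.

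We first recall the definitions and state the results. The two proofs are compared in Section \ref{compare}.

\subsection{Ideal $\Uq$-$6j$ symbols}

Throughout, $b\in(0,1)$ and $Q=b+\frac1b.$ Put
$$T_b(z)=e^{-\frac{\pi\ii}{2}\big(z^2-Qz+\frac{Q^2+1}{6}\big)}\quad\text{and}\quad
S_b(z)=\exp\Bigg(\int_\Omega\frac{\sinh\big((\frac Q2-z)t\big)}{4t\sinh(\frac{bt}{2})\sinh(\frac{t}{2b})}dt\Bigg).$$
In the second formula $0<\Re z<Q,$ and $\Omega$ is the real line with a small detour above $0.$ Given $a_1,\dots,a_6\in\frac Q2+\ii\R,$ put
\begin{gather*}
t_1=a_1+a_2+a_3,\quad t_2=a_1+a_5+a_6,\quad t_3=a_2+a_4+a_6,\quad t_4=a_3+a_4+a_5,\\
q_1=a_1+a_2+a_4+a_5,\quad q_2=a_1+a_3+a_4+a_6,\quad q_3=a_2+a_3+a_5+a_6.
\end{gather*}

\begin{definition}[\cite{LMSWY2}]
The \emph{ideal $\Uq$-$6j$ symbol} is
\begin{equation}\label{6j}
\sixj=\Bigg(\frac{\prod_{i=1}^4T_b(2Q-t_i)}{\prod_{i=1}^4\prod_{j=1}^3T_b(q_j-t_i)}\Bigg)^{\frac12}\int_\Gamma\frac{\prod_{i=1}^4T_b(u-t_i)}{T_b(2Q-u)}\prod_{j=1}^3S_b(q_j-u)\,d\Im u.
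\end{equation}
Here $\Gamma$ is an upward vertical line with $\frac{11Q}{6}<\Re u<2Q,$ and the square root is taken by halving the exponent of each $T_b.$
\end{definition}

That (\ref{6j}) converges and does not depend on $\Gamma$ is included in Proposition \ref{integrand}. Let
$$\Theta=\big\{\bs\theta\in(0,\pi)^3\ \big|\ \theta_1+\theta_2+\theta_3=\pi\big\},$$
and let $\Vol(\bs\theta)$ be the volume of the ideal hyperbolic tetrahedron with dihedral angles $\bs\theta\in\Theta.$ Write $\one=(1,1,1),$ and define $\bs y,\bs\sigma(\bs\theta)\in\R^3$ by
$$y_j=\Im(a_j+a_{j+3})\quad\text{and}\quad\sigma_j(\bs\theta)=\frac1\pi\log\sin\theta_j.$$
The main step of our proof is the following exact formula. In it, $\bs\theta$ need not be related to the $a_k.$

\begin{theorem}\label{local}
For each $\bs\theta\in\Theta$ there are continuous functions $G_{\bs\theta,b}:\R^3\to\mathbb C,$ $b\in(0,1),$ such that
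\begin{equation}\label{localformula}
\sixj=e^{-\frac{Q^2}{\pi}\Vol(\bs\theta)-Q\,\bs\theta\cdot\bs y}\int_\R G_{\bs\theta,b}\big(s\one-\bs y+Q\bs\sigma(\bs\theta)\big)ds
\end{equation}
for all $a_1,\dots,a_6\in\frac Q2+\ii\R,$ and such that:
\begin{enumerate}[(1)]
\item $|G_{\bs\theta,b}(\bs\xi)|\leqslant Ce^{-\epsilon|\bs\xi|}$ for all $b$ and $\bs\xi,$ with $C,\epsilon>0$ depending only on $\bs\theta;$
\item $\lim_{b\to0}G_{\bs\theta,b}(\bs\xi)=ce^{-H(\bs\xi)}$ for each $\bs\xi,$ where $c\neq0$ is a constant and $H$ is a complex quadratic form with positive definite real part.
\end{enumerate}
\end{theorem}

\subsection{$\Uq$ Turaev-Viro invariants for hyperbolic $3$-manifolds with cusp ends}

Let $M$ be a complete hyperbolic $3$-manifold of finite volume with a non-empty set of cusps $V.$ Let $\mathcal T$ be an ideal triangulation of $M,$ with edge set $E$ and tetrahedron set $T.$ In each $\Delta\in T,$ number the edges $e_1,\dots,e_6$ so that the first three bound a face and $e_{j+3}$ is opposite to $e_j.$ For $\bs a\in\big(\frac Q2+\ii\R\big)^E,$ let $|\Delta|_{\bs a}$ be the symbol (\ref{6j}) of $(a_{e_1},\dots,a_{e_6}),$ and let
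$$|e|_{\bs a}=|T_b(2a_e)|^2=e^{2\pi Q\Im a_e}.$$

Define $A:\R^V\to\R^E$ by letting $(A\bs u)_e$ be the sum of the values of $\bs u$ at the two ends of $e.$ Looking at the three edges of a face, one sees that $A$ is injective. The group $\R^V$ acts by $\bs a\mapsto\bs a+\frac{\ii}{2\pi b}A\bs u,$ and the quotient carries the measure $\mu$ determined by $\prod_ed\Im a_e=d\bs u\,d\mu.$ Explicitly, $\bs x=\Im\bs a$ identifies the quotient with the orthogonal complement $X$ of $A(\R^V)$ in $\R^E,$ and
\begin{equation}\label{mu}
d\mu=(2\pi b)^{-|V|}\sqrt{\det(A^{\top}A)}\,d\bs x,
\end{equation}
where $d\bs x$ is the Euclidean measure of $X.$ The invariant of \cite{LMSWY2} is
\begin{equation}\label{TV}
\TV_b(M,\mathcal T)=\int_{(\frac Q2+\ii\R)^E/\R^V}\prod_{e\in E}|e|_{\bs a}\prod_{\Delta\in T}|\Delta|_{\bs a}\,d\mu.
\end{equation}

Theorem \ref{converge} below concerns triangulations with an angle structure (see Section \ref{AS}). It recovers \cite[Theorem 1.4]{LMSWY2} and adds an upper bound.

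\begin{theorem}\label{converge}
If $\mathcal T$ has an angle structure $\bs\theta,$ then (\ref{TV}) converges absolutely for every $b\in(0,1),$ and there is a $C$ independent of $b$ such that
$$\big|\TV_b(M,\mathcal T)\big|\leqslant Cb^{-|V|}e^{-\frac{\Vol(\bs\theta)}{\pi b^2}}.$$
\end{theorem}

The triangulation is \emph{geometric} if the complete metric of $M$ is obtained by realizing the tetrahedra of $\mathcal T$ as positively oriented ideal hyperbolic tetrahedra. According to a recent preprint of Ge \cite{G}, which we do not use, every $M$ has such a triangulation. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.6]{LMSWY2}}]\label{vol}
If $\mathcal T$ is geometric, then $b^{|V|}e^{\frac{\Vol(M)}{\pi b^2}}\TV_b(M,\mathcal T)$ has a finite non-zero limit as $b\to0.$ In particular,
$$\lim_{b\to0}\pi b^2\log\TV_b(M,\mathcal T)=-\Vol(M).$$
\end{theorem}

The logarithm may be taken with any bounded choice of the argument.

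\subsection{Relationship with earlier work}\label{compare}

Three ingredients come from \cite{LMSWY2}: the use of a vertical contour through a critical point, the convexity of the potential along vertical directions, and the linear algebra of Lemma \ref{kernel}. We prove what we need of each. Tetrahedral weights that depend on an angle structure go back to \cite{AK,KLV}, and an angle structure is also used in the convergence proof of \cite{LMSWY2}. Lemma \ref{Sb} is a version of the estimates in the parameter $Q^{-2}$ in \cite[Section 7]{BGP} and \cite[Propositions 2.5 and 2.6]{BW}. An analogue of the Brocard angle appears in the asymptotics of the classical $6j$ symbols \cite{DL}.

The simplification has two sources.

First, once the edge weights are shared among the tetrahedra according to the angles, each tetrahedron has its own potential in three free variables. This potential has an explicit critical point, with critical value the volume (Proposition \ref{critical}). In \cite[Proposition 4.2]{LMSWY2} one instead solves a quadratic equation, tracks branches of the logarithm at both roots, and identifies the co-volume through the cofactors of a Gram matrix and a Pachner move. We also find the critical value by differentiation, but in the angles this takes one line. The study of the global potential in \cite[Propositions 6.1--6.3]{LMSWY2} is no longer needed.

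Second, with $Q^2$ as the large parameter in place of $b^{-2},$ the integrand is exactly an exponential of the potential times a bounded factor. A single bound then gives both the convergence for each $b$ and the limit $b\to0.$ It replaces the separate convergence estimates \cite[Lemmas 3.5, 3.6 and Corollary 3.8]{LMSWY2}, the remainder estimates taken there from \cite{LMSWY1}, the multi-dimensional saddle point theorem, and the division of the contour into three regions.

The invariance under Pachner moves and the one-loop term of a single symbol are separate results of \cite{LMSWY2}. We neither use nor reprove them.

\section{Preliminaries}

\subsection{Decorated ideal hyperbolic tetrahedra}

In the upper half-space model, consider an ideal tetrahedron with vertices $P_1,P_2,P_3\in\mathbb C$ and $\infty.$ Let $e_{j+3}$ be the edge from $P_j$ to $\infty,$ and let $e_j$ be the opposite edge. The dihedral angle at both of them is the angle $\theta_j$ of the Euclidean triangle $P_1P_2P_3$ at $P_j.$ Milnor's formula \cite{M} states that
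\begin{equation}\label{Milnor}
\Vol(\bs\theta)=\sum_{j=1}^3\Lambda(\theta_j),\quad\text{where}\quad\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt.
\end{equation}
Recall that $\Lambda(0)=\Lambda(\frac\pi2)=0.$

Choose a horosphere at each vertex, and let $l_k$ be the signed distance between the two horospheres along $e_k.$ After a dilation, the horosphere at $\infty$ has height $1.$ Let $d_j$ be the Euclidean diameter of the one at $P_j.$ Then $l_{j+3}=-\log d_j$ and $l_j=\log\frac{|P_k-P_m|^2}{d_kd_m}$ for $\{j,k,m\}=\{1,2,3\}.$ By the Law of Sines,
\begin{equation}\label{sines}
l_j+l_{j+3}-2\log\sin\theta_j\quad\text{is independent of }j.
\end{equation}

\subsection{Angle structures}\label{AS}

An \emph{angle structure} on $\mathcal T$ is a family $\bs\theta=(\bs\theta_\Delta)\in\Theta^T$ with the following property: when $\theta_{\Delta,j}$ is placed on the edges $e_j$ and $e_{j+3}$ of $\Delta,$ the total angle around every $e\in E$ is $2\pi.$ Its volume is $\Vol(\bs\theta)=\sum_\Delta\Vol(\bs\theta_\Delta).$ The dihedral angles of a geometric triangulation form an angle structure of volume $\Vol(M).$

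For $\bs x\in\R^E$ and $\Delta\in T,$ let
$$\bs y_\Delta(\bs x)=(x_{e_1}+x_{e_4},\ x_{e_2}+x_{e_5},\ x_{e_3}+x_{e_6}).$$
The condition on the total angles says that
\begin{equation}\label{balance}
\sum_{\Delta\in T}\bs\theta_\Delta\cdot\bs y_\Delta(\bs x)=2\pi\sum_{e\in E}x_e\quad\text{for all }\bs x\in\R^E.
\end{equation}

\section{Asymptotics of ideal $\Uq$-$6j$ symbols}

In this section we prove Theorem \ref{local}. Let $\Li$ be the principal branch of the dilogarithm, so that $\Li(z)=\sum_{n\geqslant1}z^n/n^2$ for $|z|\leqslant1.$ On the strip $0<\Re w<\pi,$ the function $\Li(e^{2\ii w})$ is holomorphic with derivative $-2\ii\log(1-e^{2\ii w}),$ where $\log$ is the principal logarithm. For $\bs\theta\in\Theta$ and $w_1,w_2,w_3$ in this strip, define
\begin{equation}\label{F}
F_{\bs\theta}(\bs w)=\ii\bigg(w_1w_2+w_1w_3+w_2w_3-\bs\theta\cdot\bs w+\frac{\pi^2}{6}-\frac12\sum_{j=1}^3\Li\big(e^{2\ii w_j}\big)\bigg).
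\end{equation}
For $\{j,k,m\}=\{1,2,3\},$ we have
\begin{equation}\label{dF}
\frac{\partial F_{\bs\theta}}{\partial w_j}=\ii(w_k+w_m-\theta_j)-\log\big(1-e^{2\ii w_j}\big).
\end{equation}

\subsection{Properties of relevant functions}

We begin with the critical point of $F_{\bs\theta}.$ Take a Euclidean triangle with angles $\theta_j$ and opposite sides $r_j=D\sin\theta_j,$ where $D>0.$ By the Law of Cosines,
$$r_j^2+r_kr_me^{-\ii\theta_j}=\frac{r_1^2+r_2^2+r_3^2}{2}-2\ii\cdot\mathrm{Area},$$
which does not depend on $j.$ Fix $D$ so that this number has modulus $1.$ Then
\begin{equation}\label{Brocard}
r_j^2+r_kr_me^{-\ii\theta_j}=e^{-\ii\omega}\quad\text{for }\{j,k,m\}=\{1,2,3\},
\end{equation}
where $\omega\in(0,\frac\pi2)$ is known as the \emph{Brocard angle} of the triangle. Adding $r_j^2>0$ to $r_kr_me^{-\ii\theta_j}$ moves its argument towards $0.$ Hence
\begin{equation}\label{omega}
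0<\omega<\min_j\theta_j\leqslant\frac\pi3.
\end{equation}

\begin{proposition}\label{critical}
The point $\bs w^*$ given by $w_j^*=\frac\omega2-\ii\log r_j$ is a critical point of $F_{\bs\theta},$ and
$$F_{\bs\theta}(\bs w^*)=\Vol(\bs\theta).$$
\end{proposition}

\begin{proof}
Multiplying (\ref{Brocard}) by $e^{\ii\omega}$ gives $1-e^{2\ii w_j^*}=r_kr_me^{\ii(\omega-\theta_j)}.$ Since $-\pi<\omega-\theta_j<0,$ the principal logarithm of this number is $\ii(w_k^*+w_m^*-\theta_j).$ So (\ref{dF}) vanishes at $\bs w^*.$

Now let $\bs\theta$ vary in $\Theta.$ The critical point $\bs w^*$ depends smoothly on $\bs\theta,$ and $\sum_jd\theta_j=0.$ Thus by (\ref{F}) and (\ref{Milnor}),
$$d\big(F_{\bs\theta}(\bs w^*)\big)=-\ii\sum_jw_j^*\,d\theta_j=-\sum_j\log(2\sin\theta_j)\,d\theta_j=d\,\Vol(\bs\theta).$$
Hence $F_{\bs\theta}(\bs w^*)-\Vol(\bs\theta)$ is constant. To find the constant, take $\bs\theta=\big(\delta,\frac{\pi-\delta}2,\frac{\pi-\delta}2\big)$ with $\delta\to0,$ so that $\Vol(\bs\theta)\to0.$ Here $r_2=r_3$ and $r_1=2r_2\sin\frac\delta2,$ and (\ref{Brocard}) with $j=1$ reads $e^{2\ii w_2^*}=(2-e^{\ii\delta})^{-1}.$ Therefore $w_2^*=w_3^*=O(\delta),$ $w_1^*=O(|\log\delta|)$ and $e^{2\ii w_1^*}\to0.$ It follows that $F_{\bs\theta}(\bs w^*)\to\ii\big(\frac{\pi^2}6-\Li(1)\big)=0,$ and the constant is $0.$
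\end{proof}

To relate $F_{\bs\theta}$ to the $6j$ symbols, we need the following lemma.

\begin{lemma}\label{Sb}
For $b\in(0,1)$ and $0<\Re w<\pi,$
$$S_b\Big(\frac{Qw}{\pi}\Big)=\exp\bigg(\frac{Q^2}{2\pi\ii}\Big(w^2-\pi w+\frac{\pi^2}6-\Li\big(e^{2\ii w}\big)\Big)+R_b(w)\bigg),$$
where $R_b(w)$ is defined and jointly continuous for $b\in[0,1)$ and $0<\Re w<\pi.$ When $\Re w$ stays in a compact subset of $(0,\pi),$ the real part of $R_b(w)$ is bounded uniformly in $b$ and $\Im w.$
\end{lemma}

\begin{proof}
Let $\kappa=1-\frac{2w}\pi$ and $p=\frac{b^2}{1+b^2},$ so that $|\Re\kappa|<1$ and $\frac1p+\frac1{1-p}=Q^2.$ Let
$$h(s)=\coth s-\frac1s=\sum_{n\geqslant1}\frac{2s}{s^2+\pi^2n^2}.$$
The series shows that $h(0)=0$ and $|h'|\leqslant\frac13$ on $\R.$ In the definition of $S_b,$ substitute $s=\frac{Qt}2$ and use
$$\frac{\sinh s}{\sinh(ps)\sinh((1-p)s)}=\coth(ps)+\coth((1-p)s)=\frac{Q^2}s+h(ps)+h((1-p)s).$$
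This gives $S_b(\frac{Qw}\pi)=e^{Q^2I(w)+R_b(w)},$ where
$$I(w)=\int_\Omega\frac{\sinh(\kappa s)}{4s^2\sinh s}ds\quad\text{and}\quad R_b(w)=\int_\R\frac{\sinh(\kappa s)}{\sinh s}\cdot\frac{h(ps)+h((1-p)s)}{4s}ds.$$
The last fraction is real and at most $\frac1{12}$ in absolute value, also for $b=0.$ So $R_b(w)$ is jointly continuous by dominated convergence. As $|\Re\sinh(\kappa s)|\leqslant|\sinh(s\Re\kappa)|,$ we also get the required bound
$$|\Re R_b(w)|\leqslant\frac1{12}\int_\R\bigg|\frac{\sinh(s\Re\kappa)}{\sinh s}\bigg|ds.$$

By analyticity, it suffices to compute $I(w)$ for real $w.$ Write $\sinh(\kappa s)=\cosh(\kappa s)-e^{-\kappa s}.$ The first term gives an odd integrand, so it contributes $-\pi\ii$ times its residue at $0,$ which is $\frac1{2\pi^2}\big(w^2-\pi w+\frac{\pi^2}6\big).$ For the second term, move $\Omega$ up to the line $\Im s=\pi(N+\frac12),$ $N\in\mathbb N,$ on which the integral is $O(N^{-2}).$ The residue at $s=\pi\ii n$ is $\frac{e^{2\ii nw}}{4\pi^2n^2}.$ Letting $N\to\infty,$ we obtain $2\pi\ii\,I(w)=w^2-\pi w+\frac{\pi^2}6-\Li(e^{2\ii w}).$
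\end{proof}

Since $I(\pi-w)=-I(w),$ the proof also gives the inversion formula
\begin{equation}\label{inversion}
\Li\big(e^{2\ii w}\big)+\Li\big(e^{-2\ii w}\big)=2w^2-2\pi w+\frac{\pi^2}3.
\end{equation}

\begin{proposition}\label{integrand}
The integral (\ref{6j}) converges absolutely and does not depend on $\Gamma.$ For all $\bs\theta\in\Theta$ and $\gamma\in(0,\frac\pi6),$
\begin{equation}\label{6jF}
\sixj=e^{\frac{\pi\ii}{12}-Q\,\bs\theta\cdot\bs y}\int_\R\exp\bigg(-\frac{Q^2}\pi F_{\bs\theta}(\bs w)+\sum_{j=1}^3R_b(w_j)\bigg)ds,
\end{equation}
where $w_j=\gamma+\frac{\pi\ii}Q(s-y_j).$
\end{proposition}

\begin{proof}
Let $Y=y_1+y_2+y_3,$ $\eta=2Q-u,$ $z=\eta+\ii Y$ and $z_j=z-\ii y_j.$ Then $q_{4-j}-u=z_j.$ The allowed contours $\Gamma$ are the lines $z=\frac{Q\gamma}\pi+\ii s$ with $\gamma\in(0,\frac\pi6),$ and on them $z_j=\frac{Qw_j}\pi.$

Let $\tau_i=\Im t_i.$ We have $\sum_i\tau_i=\sum_j\Im q_j=2Y$ and $\sum_j(\Im q_j)^2=Y^2+|\bs y|^2.$ Since $T_b(\frac Q2+x)=e^{-\frac{\pi\ii}2(x^2-\frac{Q^2-2}{12})},$ the factors $T_b$ in (\ref{6j}) combine to $e^{-\frac{\pi\ii}2K},$ where
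\begin{align*}
K&=-\frac12\sum_i\tau_i^2+\frac12\sum_{i,j}(\Im q_j-\tau_i)^2+\sum_i(\eta+\ii\tau_i)^2-\Big(\eta-\frac Q2\Big)^2+\frac{Q^2-2}{12}\\
&=2|\bs y|^2-2Y^2+3\eta^2+4\ii Y\eta+Q\eta-\frac{Q^2+1}6\\
&=2|\bs y|^2-Y^2+3z^2-2\ii Yz+Q(z-\ii Y)-\frac{Q^2+1}6.
\end{align*}
By Lemma \ref{Sb},
$$S_b(z_j)=\exp\bigg(-\frac{\pi\ii}2\Big(z_j^2-Qz_j+\frac{Q^2}6\Big)+\frac{\ii Q^2}{2\pi}\Li\big(e^{2\ii w_j}\big)+R_b(w_j)\bigg).$$
The polynomial terms add up to
$$K+\sum_j\Big(z_j^2-Qz_j+\frac{Q^2}6\Big)=2\Big(z_1z_2+z_1z_3+z_2z_3-Qz+\frac{Q^2}6\Big)-\frac16.$$
Substituting $\pi z=\sum_j\theta_jz_j+\ii\,\bs\theta\cdot\bs y$ turns the integrand of (\ref{6j}) into that of (\ref{6jF}), prefactors included.

Finally, fix $b$ and $\bs y,$ and let $\lambda=\frac{\pi s}Q.$ As $\Li$ is bounded on the unit disk, (\ref{F}) and (\ref{inversion}) give, uniformly in $\gamma,$
$$\Re F_{\bs\theta}(\bs w)=\begin{cases}(\pi-6\gamma)\lambda+O(1)&\text{as }\lambda\to+\infty,\\ 2\pi|\lambda|+O(1)&\text{as }\lambda\to-\infty.\end{cases}$$
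So the integrand decays exponentially, locally uniformly in $\gamma\in(0,\frac\pi6).$ This proves the convergence and, by Cauchy's Theorem, the independence of $\Gamma.$
\end{proof}

\subsection{Proof of Theorem \ref{local}}

\begin{proof}[Proof of Theorem \ref{local}]
For $\bs v,\bs\xi\in\R^3,$ let $f(\bs v)=F_{\bs\theta}(\bs w^*+\ii\bs v)-\Vol(\bs\theta)$ and
\begin{equation}\label{G}
G_{\bs\theta,b}(\bs\xi)=\exp\bigg(\frac{\pi\ii}{12}-\frac{Q^2}\pi f\Big(\frac{\pi\bs\xi}Q\Big)+\sum_{j=1}^3R_b\Big(w_j^*+\frac{\pi\ii\xi_j}Q\Big)\bigg).
\end{equation}
By (\ref{omega}), we may take $\gamma=\frac\omega2$ in (\ref{6jF}). Replacing $s$ by $s-\frac Q\pi\log D$ and using $r_j=D\sin\theta_j,$ we get
$$w_j=w_j^*+\frac{\pi\ii}Q\big(s-y_j+Q\sigma_j(\bs\theta)\big),$$
and (\ref{6jF}) becomes (\ref{localformula}).

By Proposition \ref{critical}, both $f$ and its gradient vanish at $\bs0.$ By (\ref{dF}), the Hessian of $f$ has off-diagonal entries $-\ii$ and diagonal entries $\ii+\cot w_j,$ where now $\bs w=\bs w^*+\ii\bs v.$ So the Hessian of $\Re f$ is diagonal, with entries
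\begin{equation}\label{convex}
\Re\cot w_j=\frac{\sin\omega}{\cosh(2\Im w_j)-\cos\omega}>0.
\end{equation}

For (1), it follows that $\Re f$ is convex and non-negative, and that $\Re f(\bs v)\geqslant\frac\epsilon\pi|\bs v|^2$ on the ball $|\bs v|\leqslant2$ for some $\epsilon>0.$ Since $Q>2,$ the convex function $\frac{Q^2}\pi\Re f\big(\frac{\pi\bs\xi}Q\big)$ is at least $\epsilon$ on the sphere $|\bs\xi|=1.$ It vanishes at $\bs0,$ so it is at least $\epsilon|\bs\xi|$ outside this sphere, and at least $\epsilon(|\bs\xi|-1)$ everywhere. By Lemma \ref{Sb}, the other terms in (\ref{G}) have real parts bounded uniformly in $b$ and $\bs\xi.$ This proves (1).

For (2), fix $\bs\xi$ and let $b\to0,$ so that $Q\to\infty.$ By Taylor's formula and the continuity of $R_b(w),$ the limit of (\ref{G}) is $ce^{-H(\bs\xi)},$ where
$$c=e^{\frac{\pi\ii}{12}+\sum_jR_0(w_j^*)}\neq0\quad\text{and}\quad H(\bs\xi)=\frac\pi2\,\bs\xi^{\top}\mathrm{Hess}f(\bs0)\,\bs\xi.$$
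The real part of $H$ is positive definite by (\ref{convex}).
\end{proof}

\section{$\Uq$ Turaev-Viro invariants for cusped $3$-manifolds}

In this section we multiply the formulas (\ref{localformula}) over the tetrahedra, and deduce Theorems \ref{converge} and \ref{vol}.

\subsection{Proof of Theorem \ref{converge}}

We need one fact from linear algebra (compare \cite[Lemma 5.1]{LMSWY2}).

\begin{lemma}\label{kernel}
A vector $\bs x\in\R^E$ lies in $A(\R^V)$ if and only if $\bs y_\Delta(\bs x)\in\R\one$ for all $\Delta\in T.$
\end{lemma}

\begin{proof}
Each entry of $\bs y_\Delta(A\bs u)$ is the sum of the values of $\bs u$ at the four vertices of $\Delta.$ This proves one direction. For the other, let $i,j,k,m$ be the vertices of $\Delta,$ and let $x_{ij}$ be the value of $\bs x$ on the edge $ij.$ By hypothesis $x_{ik}-x_{jk}=x_{im}-x_{jm}.$ So the number $u_i=\frac12(x_{ij}+x_{ik}-x_{jk})$ is the same for the three faces $ijk$ at $i.$ Since it can be computed on any of these faces, it also agrees for tetrahedra glued along one of them. The cross-section of each cusp is connected, so these numbers define a vector $\bs u\in\R^V.$ Finally $x_{ij}=u_i+u_j,$ that is, $\bs x=A\bs u.$
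\end{proof}

\begin{proof}[Proof of Theorem \ref{converge}]
Let $\bs\sigma=\big(\bs\sigma(\bs\theta_\Delta)\big)_{\Delta\in T}\in(\R^3)^T,$ and for $\bs\xi\in(\R^3)^T$ let
$$\mathcal G_b(\bs\xi)=\prod_{\Delta\in T}G_{\bs\theta_\Delta,b}(\bs\xi_\Delta).$$
The functions $\mathcal G_b$ inherit properties (1) and (2) of Theorem \ref{local}, with new $C,$ $\epsilon,$ $c$ and $H.$ Define a linear map
$$B:\R^E\times\R^T\to(\R^3)^T,\qquad B(\bs x,\bs s)=\big(s_\Delta\one-\bs y_\Delta(\bs x)\big)_{\Delta\in T},$$
and let $W$ be its image. By Lemma \ref{kernel}, $B$ restricts to an isomorphism from $X\times\R^T$ onto $W.$

Let $\bs x=\Im\bs a,$ and apply (\ref{localformula}) to each $\Delta$ with the angles $\bs\theta_\Delta.$ By (\ref{balance}), the factors $e^{-Q\,\bs\theta_\Delta\cdot\bs y_\Delta(\bs x)}$ cancel the edge weights exactly, and
$$\prod_{e\in E}|e|_{\bs a}\prod_{\Delta\in T}|\Delta|_{\bs a}=e^{-\frac{Q^2}\pi\Vol(\bs\theta)}\int_{\R^T}\mathcal G_b\big(B(\bs x,\bs s)+Q\bs\sigma\big)d\bs s.$$
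Adding an element of $A(\R^V)$ to $\bs x$ only translates $\bs s,$ so this function descends to the quotient. Integrating it over $X$ with the measure (\ref{mu}) gives
\begin{equation}\label{global}
\TV_b(M,\mathcal T)=J\,b^{-|V|}\,e^{-\frac{Q^2}\pi\Vol(\bs\theta)}\int_{W+Q\bs\sigma}\mathcal G_b(\bs\xi)\,d\bs\xi,
\end{equation}
where $d\bs\xi$ is the Euclidean measure, and the constant $J>0$ depends only on $\mathcal T.$

Orthogonal projection maps $W+Q\bs\sigma$ isometrically onto $W$ and does not increase $|\bs\xi|.$ So by property (1),
$$\int_{W+Q\bs\sigma}|\mathcal G_b(\bs\xi)|\,d\bs\xi\leqslant C\int_We^{-\epsilon|\bs\xi|}d\bs\xi<\infty.$$
This justifies the use of Fubini's Theorem in (\ref{global}) and proves the absolute convergence of (\ref{TV}). As $Q^2>b^{-2},$ it also gives the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{vol}}

\begin{proof}[Proof of Theorem \ref{vol}]
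Apply (\ref{global}) to the dihedral angles $\bs\theta$ of the geometric triangulation, for which $\Vol(\bs\theta)=\Vol(M).$ Since the metric is complete, we can choose a horospherical cross-section of each cusp. Let $\bs l\in\R^E$ be the resulting signed edge lengths. By (\ref{sines}),
$$\bs\sigma(\bs\theta_\Delta)-\bs y_\Delta\Big(\frac{\bs l}{2\pi}\Big)\in\R\one\quad\text{for every }\Delta\in T.$$
Hence $\bs\sigma\in W,$ and the domain of integration in (\ref{global}) is $W$ for every $b.$ As $Q^2=b^{-2}+2+b^2,$ properties (1) and (2) and the Dominated Convergence Theorem give
\begin{equation}\label{limit}
\lim_{b\to0}b^{|V|}e^{\frac{\Vol(M)}{\pi b^2}}\TV_b(M,\mathcal T)=J\,c\,e^{-\frac2\pi\Vol(M)}\int_We^{-H(\bs\xi)}d\bs\xi.
\end{equation}
Since $\Re H$ is positive definite, there are real linear coordinates on $W$ in which $H=\sum_k(1+\ii\lambda_k)\xi_k^2$ with $\lambda_k\in\R.$ So the last integral is a positive multiple of $\prod_k(1+\ii\lambda_k)^{-\frac12},$ and the limit is not zero. Taking logarithms, we conclude that
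$$\pi b^2\log\TV_b(M,\mathcal T)=-\Vol(M)+O\big(b^2|\log b|\big).$$
\end{proof}

\begin{remark}
The proof in \cite{LMSWY2} also shows that the error in (\ref{limit}) is $O(b^2).$ This can be read from (\ref{G}) as well. The function $R_0$ is holomorphic, and $R_b=R_0+O(b^2)$ locally uniformly because $|h'|\leqslant\frac13.$ So on the ball $|\bs\xi|\leqslant Q^{1/4},$ Taylor's formula gives
$$\mathcal G_b(\bs\xi)=ce^{-H(\bs\xi)}\Big(1+Q^{-1}P(\bs\xi)+O\big(Q^{-2}(1+|\bs\xi|^6)\big)\Big)$$
with $P$ an odd polynomial. The term with $P$ integrates to zero over the part of $W$ in this ball. Over the rest of $W,$ the integrals of $\mathcal G_b$ and of $e^{-H}$ are $O(Q^{-2}),$ by property (1) and the positivity of $\Re H.$
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} J. E. Andersen and R. Kashaev, \emph{A TQFT from quantum Teichm\"uller theory}, Comm. Math. Phys. 330 (2014), 887--934.

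\bibitem{BGP} F. Ben Aribi, F. Gu\'eritaud and E. Piguet-Nakazawa, \emph{Geometric triangulations and the Teichm\"uller TQFT volume conjecture for twist knots}, Quantum Topol. 14 (2023), 285--406.

\bibitem{BW} F. Ben Aribi and K. H. Wong, \emph{The Andersen-Kashaev volume conjecture for FAMED geometric triangulations}, arXiv:2410.10776.

\bibitem{CY} Q. Chen and T. Yang, \emph{Volume conjectures for the Reshetikhin-Turaev and the Turaev-Viro invariants}, Quantum Topol. 9 (2018), 419--460.

\bibitem{DL} M. Dupuis and E. R. Livine, \emph{Pushing further the asymptotics of the $6j$-symbol}, arXiv:0905.4188.

\bibitem{G} H. Ge, \emph{Geometric ideal triangulations of hyperbolic $3$-manifolds}, arXiv:2609.27635.

\bibitem{K} R. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. 39 (1997), 269--275.

\bibitem{KLV} R. Kashaev, F. Luo and G. Vartanov, \emph{A TQFT of Turaev-Viro type on shaped triangulations}, Ann. Henri Poincar\'e 17 (2016), 1109--1143.

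\bibitem{LMSWY1} T. Liu, S. Ming, X. Sun, B. Wu and T. Yang, \emph{Turaev-Viro invariant from the modular double of $\mathrm U_q\mathfrak{sl}(2;\mathbb R)$}, arXiv:2508.05120.

\bibitem{LMSWY2} T. Liu, S. Ming, X. Sun, B. Wu and T. Yang, \emph{$\Uq$ Turaev-Viro invariants for cusped $3$-manifolds}, arXiv:2608.16560.

\bibitem{M} J. Milnor, \emph{Hyperbolic geometry: the first 150 years}, Bull. Amer. Math. Soc. (N.S.) 6 (1982), 9--24.

\bibitem{MM} H. Murakami and J. Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. 186 (2001), 85--104.

\bibitem{W} K. H. Wong, \emph{On the Kashaev-Luo-Vartanov partition function for cusped $3$-manifolds: asymptotics and a squared norm property}, arXiv:2609.33922.

\end{thebibliography}

\end{document}
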